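\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[The critical exponent and quasiconformal mappings]{The critical exponent in the Poisson differential inequality and Lipschitz continuity of quasiconformal mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalaj proved that a quasiconformal mapping of the unit ball onto a $C^2$ domain is Lipschitz continuous if $|\Delta u|\le a|\nabla u|^2+b$. We show that for $K$-quasiconformal mappings in $\R^n$ the exponent $2$ can be replaced by $q$ if and only if $q<2+(K^{1/(n-1)}-1)^{-1}$. A term in $L^{n,1}$ may be added, and the Lipschitz constant satisfies an a priori bound of optimal order in $a$ and $b$. Smoothness of the two boundaries is replaced by one-sided volume conditions. These hold for Dini-smooth domains, and they also allow convex sources and targets with reentrant edges. For a harmonic quasiconformal mapping of the ball onto a convex domain, and more generally, the volume conditions are necessary as well as sufficient.
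\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

Let $n\ge2$. We write $B^n$ for the unit ball of $\R^n$, $S^{n-1}$ for its boundary, $\omega_{n-1}$ for the area of $S^{n-1}$, and $\sigma$ for the normalized surface measure. For a matrix $A$, the largest and the smallest singular values are $|A|$ and $l(A)$. For an open set $D$ we put $d_D(x)=\dist(x,\R^n\setminus D)$. The Laplacian is taken in the sense of distributions.

\begin{definition}
A homeomorphism $u$ of a domain $D\subset\R^n$ onto a domain $\Omega\subset\R^n$ is \emph{$K$-quasiconformal} if $u\in W^{1,n}_{\rm loc}(D)$ and
\begin{equation}\label{qc}
|\nabla u|^n/K\le |J_u|\le K\,l(\nabla u)^n\quad\text{a.e. in }D.
\end{equation}
We always assume $K>1$, and we set
\[
\alpha=K^{1/(1-n)},\qquad q_K=\frac{2-\alpha}{1-\alpha}=2+\frac1{K^{1/(n-1)}-1}.
\]
\end{definition}

Our subject is the following theorem.

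\begin{proposition}[Kalaj {\cite[Theorem C]{K}}]\label{kalaj}
If a twice differentiable quasiconformal mapping $u$ takes $B^n$ onto a bounded $C^2$ domain and $|\Delta u|\le a|\nabla u|^2+b$, then $u$ is Lipschitz continuous.
\end{proposition}

This spatial counterpart of a theorem of Pavlovi\'c \cite{P} has been developed in two directions. The first keeps $C^2$ boundaries. Astala and Manojlovi\'c \cite{AM} found a proof by Sobolev bootstrapping for harmonic self-mappings of the ball. Kalaj and Saksman \cite{KS} and Kalaj and Zlati\v canin \cite{KZl} treated $\Delta u\in L^p$, $p>n$. Kalaj \cite{K23} allowed the bound $C(|\nabla u|^2+|g|)$ with $g\in L^p$, $p>n$, and more general elliptic operators. The second direction lowers the smoothness of the boundaries for harmonic mappings. Gjokaj and Kalaj \cite{GK1,GK2} reached $C^{1,\gamma}$ domains. Dini-smooth domains are treated in \cite{K15} for the plane, and in the boundary estimates of Kalaj and Zhong \cite{KZh} for higher dimensions. In all these results the growth in $\nabla u$ is at most quadratic and the boundaries are at least Dini-smooth.

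We determine the exact range of the exponent, and we do so on domains which need not be $C^1$. Recall that $D$ is \emph{uniform} if, for some $A$, any $x,z\in D$ can be joined in $D$ by a curve of length at most $A|x-z|$, each point $y$ of which divides it into two arcs with the shorter of length at most $Ad_D(y)$. Bounded Lipschitz domains are uniform.

\begin{definition}
A bounded domain $D$ satisfies the \emph{outer volume condition} if
\begin{equation}\label{outer}
\sup_{\xi\in\partial D}\int_0^\infty\beta_\xi(\rho)\frac{d\rho}\rho<\infty,\qquad
\beta_\xi(\rho)=\Big(\sigma\{\theta:\xi+\rho\theta\in D\}-\frac12\Big)_+ .
\end{equation}
A bounded domain $\Omega$ satisfies the \emph{inner volume condition} if
\begin{equation}\label{inner}
\sup_{\eta\in\partial\Omega}\ \inf_H\int_{B(\eta,1)\cap\{d_H>2d_\Omega\}}\frac{dy}{|y-\eta|^n}<\infty,
\end{equation}
where $H$ runs over the open half-spaces with $\eta\in\partial H$.
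\end{definition}

\begin{remark}
If $\Omega$ is Lipschitz, the set $\{d_H>2d_\Omega\}$ in \eqref{inner} may be replaced by $H\setminus\Omega$ (Lemma~\ref{cover}). Dini-smooth domains satisfy both conditions. Convex domains, and domains with a uniform exterior ball condition, satisfy \eqref{outer}. Domains with a uniform interior ball condition satisfy \eqref{inner}. Integrals of this kind are familiar from the angular derivative problem; see \cite{RW,Bu,Ga}.
\end{remark}

Fix $x_*\in D$. By \emph{the data} we mean $n$, $K$, $D$, $\Omega$, $x_*$ and a positive lower bound for $d_\Omega(u(x_*))$. The first theorem involves no differential inequality.

\begin{thmA}
Let $D$ and $\Omega$ be bounded uniform domains satisfying \eqref{outer} and \eqref{inner} respectively. Let $u$ be a $K$-quasiconformal mapping of $D$ onto $\Omega$ with $\Delta u\in L^1_{\rm loc}(D)$. Then for a.e. $x\in D$ and all $0<r\le\diam D$,
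\begin{equation}\label{pot}
|\nabla u(x)|\le C\left(r^{\alpha-1}+\int_{B(x,r)\cap D_x}\frac{|\Delta u(z)|}{|x-z|^{n-1}}\,dz\right),
\end{equation}
where $D_x=\{z\in D:d_\Omega(u(z))>\frac12d_\Omega(u(x))\}$ and $C$ depends only on the data.
\end{thmA}

We apply it to the inequality
\begin{equation}\label{pdi}
|\Delta u|\le a|\nabla u|^q+b+g\quad\text{a.e.},\qquad
G:=\sup_{x\in D}\int_D\frac{g(z)\,dz}{|x-z|^{n-1}}<\infty,
\end{equation}
where $q>0$, $a,b\ge0$ are constants and $g\ge0$. Since $|z|^{1-n}\in L^{n/(n-1),\infty}$, the number $G$ is finite for $g$ in the Lorentz space $L^{n,1}(D)$, and so for $g\in L^p(D)$, $p>n$.

\begin{thmB}[The main result]
Let $D$, $\Omega$, $u$ be as in Theorem~A and assume \eqref{pdi}.
\begin{enumerate}
\item If $q<q_K$, then $u$ is Lipschitz continuous and
\begin{equation}\label{apriori}
\Lip(u)\le C\big(1+a^{1/(q_K-q)}+b^{1/q_K}+G\big),
\end{equation}
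where $C$ depends only on $q$ and the data.
\item There are $a_0,C>0$, depending only on the data, such that if $q=q_K$, $a\le a_0$ and $u$ is locally Lipschitz in $D$, then $\Lip(u)\le C(1+b^{1/q_K}+G)$.
\end{enumerate}
These statements are sharp for every $n\ge2$ and $K>1$:
\begin{enumerate}\setcounter{enumi}{2}
\item For every $q\ge q_K$ and every $a>0$ there is a $K$-quasiconformal $C^\infty$ diffeomorphism of $B^n$ onto itself which satisfies \eqref{pdi} with $g=0$ and some $b$, and is not Lipschitz. None of the powers of $a$, $b$, $G$ in \eqref{apriori} can be lowered.
\end{enumerate}
\end{thmB}

Since $q_K>2$, part (1) contains Proposition~\ref{kalaj}. (By the maximum principle, a twice differentiable solution of the inequality there is also a distributional solution.) By part (2), for locally Lipschitz mappings one may replace $a|\nabla u|^q+b$ by $\Phi(|\nabla u|)$, for any locally bounded $\Phi$ with $\Phi(t)=o(t^{q_K})$ as $t\to\infty$. By part (3), this $o$ cannot be replaced by any positive constant factor. Parts (2) and (3) are consistent, because in the examples $u(0)$ approaches the boundary as $a\to0$.

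No condition on the domains is necessary in full generality, as the identity mapping shows. Ours become necessary once the boundaries are controlled from the opposite sides.

\begin{thmC}
Let $D$ and $\Omega$ be bounded Lipschitz domains. Assume that $D$ satisfies a uniform interior ball condition and $\Omega$ a uniform exterior ball condition; for instance, $D=B^n$ and $\Omega$ is convex. Let $u\in C^2(D)$ be a quasiconformal mapping of $D$ onto $\Omega$ with $|\Delta u|\le a|\nabla u|^2$. Then $u$ is Lipschitz continuous if and only if $D$ satisfies \eqref{outer} and $\Omega$ satisfies \eqref{inner}.
\end{thmC}

Section~2 contains the lemmas. As in \cite{K}, we pass from $u$ to a scalar function built from $d_\Omega\circ u$. Since $d_\Omega$ now has no useful second derivatives, we estimate spherical means by Carleman's method, combined with symmetrization as in Friedland and Hayman \cite{FH}. The new point is the treatment of the error produced by $\partial\Omega$. Where $|\nabla u|$ is large, quasiconformality bounds this error by a volume in the target. Where $|\nabla u|$ is small, the error is absorbed by a remainder term in the eigenvalue inequality on the sphere. In Section~3 we prove Theorem~A and parts (1), (2) of Theorem~B. Section~4 contains the proof of Theorem~C and the examples.

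\section{The main lemma and some auxiliary lemmas}

We use two known facts. The first is the quasiconformal Schwarz lemma \cite[Chapter~III]{R}: if a $K$-quasiconformal mapping $u$ takes $B(x,d)$ into $B(u(x),M)$, then
\begin{equation}\label{schwarz}
|u(z)-u(x)|\le C(n,K)\,M\,(|z-x|/d)^\alpha,\qquad z\in B(x,d).
\end{equation}

\begin{proposition}[V\"ais\"al\"a \cite{V}]\label{qs}
A $K$-quasiconformal mapping $u$ between bounded uniform domains $D$ and $\Omega$ extends to a homeomorphism of the closures. There is an increasing homeomorphism $\tau$ of $[0,\infty)$, depending only on the data, such that for $x,z,z'\in\overline D$
\[
|x-z|\le t|x-z'|\quad\Longrightarrow\quad|u(x)-u(z)|\le\tau(t)|u(x)-u(z')|,
\]
and the same holds for $u^{-1}$.
\end{proposition}

In \cite{V} it is shown that $u$ is quasim\"obius, and that a quasim\"obius mapping between bounded sets is quantitatively quasisymmetric if three separated points have separated images. Such points are found near $x_*$ by applying \eqref{schwarz} to $u$ and $u^{-1}$.

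In Sections 2 and 3, $D$, $\Omega$ and $u$ are as in Theorem~A, and $c,C$ are positive constants depending only on the data. By scaling we assume $\diam D=\diam\Omega=1$. We put
\[
\mu(X)=\int_X|y|^{-n}dy .
\]
When a point $\xi\in\partial D$ is under consideration, we apply rigid motions to the source and the target so that $\xi=0$, $u(0)=0$, and \eqref{inner} holds at $0$ with $H=\{y_n>0\}$. With $\beta=\beta_0$ we then have
\begin{equation}\label{norm}
\int_0^\infty\beta(\rho)\frac{d\rho}\rho+\mu(E)\le C,\qquad E:=\{y\in B(0,3):y_n>2d_\Omega(y)\}.
\end{equation}
Every sphere $\{|x|=\rho\}$ with $\rho\le1/2$ meets both $\overline D$ and $\overline\Omega$. Define
\[
L(\rho)=\max\{|u(x)|:x\in\overline D,\ |x|\le\rho\},\qquad\lambda(\rho)=L(\rho)/\rho .
\]

\begin{lemma}[The main lemma]\label{main}
For $0<s<r\le1/2$ we have $\lambda(s)\le C(\lambda(r)+I)$, where
\[
I=\int_{\{x\in D:\ s<|x|<r,\ d_\Omega(u(x))>L(s)/2\}}\frac{|\Delta u(x)|}{|x|^{n-1}}\,dx .
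\]
\end{lemma}

The proof depends on an inequality for the quadratic form
\[
Q(v)=\int_{S^{n-1}}\big(|\nabla_Sv|^2-(n-1)v^2\big)\,d\sigma ,
\]
where $\nabla_S$ is the spherical gradient. We write $Q(\cdot,\cdot)$ for its bilinear form. Linear functions lie in the kernel of this form, and $\theta_n^2+|\nabla_S\theta_n|^2=1$.

\begin{lemma}\label{sphere}
Let $v\in W^{1,2}(S^{n-1})$ satisfy $0\le v\le\lambda$ and $\sigma\{v>0\}\le\frac12+\beta$, where $\lambda>0$ and $\beta\ge0$. Then there is a number $\gamma\ge c\int v\,d\sigma$ such that
\begin{equation}\label{stab}
Q(v)+C\lambda^2\beta\ \ge\ c\int_{\{v>0\}}\Big(\sqrt{v^2+|\nabla_Sv|^2}-\gamma\Big)^2d\sigma .
\end{equation}
Here $c$ and $C$ depend only on $n$.
\end{lemma}

\begin{proof}
If $\beta\ge1/4$, take $\gamma=\int v\,d\sigma$. The integral in \eqref{stab} is then at most $2Q(v)+C\lambda^2$, and we are done. Let $\beta<1/4$, and let $\Sigma=\{\theta_n>-t\}$ be the cap of measure $\frac12+\beta$. Thus $0\le t\le C\beta$.

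Suppose first that $v=0$ outside $\Sigma$. Put
\[
p=(\theta_n+t)_+,\qquad\gamma=\int v\,d\sigma\Big/\int p\,d\sigma,\qquad k=v-\gamma p .
\]
Then $c\int v\,d\sigma\le\gamma\le C\lambda$ and $\int k\,d\sigma=0$. If $f$ vanishes outside $\Sigma$, then $Q(p,f)=Q(\theta_n+t,f)=-(n-1)t\int f\,d\sigma$. Hence $Q(p,k)=0$ and
\[
Q(v)=Q(k)+\gamma^2Q(p)\ge Q(k)-C\lambda^2\beta .
\]
Write $k=k_1+k_2$, where $k_1$ is linear and $k_2$ contains the spherical harmonics of degree at least $2$. Then $Q(k)=Q(k_2)\ge c\|k_2\|_{W^{1,2}}^2$. On a fixed cap of measure $1/4$ we have $k_1=-k_2$, so $\|k_1\|_{W^{1,2}}\le C\|k_2\|_{L^2}$. Thus $Q(k)\ge c\|k\|^2_{W^{1,2}}$. On $\Sigma$ the vector $(v,\nabla_Sv)$ differs by at most $|(k,\nabla_Sk)|+\gamma t$ from $\gamma(\theta_n,\nabla_S\theta_n)$, which has length $\gamma$. This gives \eqref{stab}.

In general, let $v^*$ be the symmetric decreasing rearrangement of $v$ about $e_n$. It is equimeasurable with $v$, belongs to $W^{1,2}$ (see \cite[Chapter~7]{Ba}), and vanishes outside $\Sigma$. So \eqref{stab} holds for $v^*$. Since $v^*$ is a monotone function of $\theta_n$, we have $|\nabla_Sv^*|=\psi(v^*)$ a.e. for a Borel function $\psi\ge0$. The coarea formula and the isoperimetric inequality on the sphere give
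\[
\int\psi(v)|\nabla_Sv|\,d\sigma\ge\int\psi(v^*)|\nabla_Sv^*|\,d\sigma=\int|\nabla_Sv^*|^2d\sigma=\int\psi(v)^2d\sigma .
\]
Consequently $\int(|\nabla_Sv|-\psi(v))^2d\sigma\le Q(v)-Q(v^*)$. By equimeasurability, \eqref{stab} for $v^*$ reads
\[
c\int_{\{v>0\}}\Big(\sqrt{v^2+\psi(v)^2}-\gamma\Big)^2d\sigma\le Q(v^*)+C\lambda^2\beta .
\]
Adding these two inequalities and using the triangle inequality, we obtain \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
Fix $A\ge2$ with $\tau(1/A)\le1/8$. By Proposition~\ref{qs},
\begin{equation}\label{Lprop}
L(|x|)\le\tau(1)|u(x)|,\qquad L(|x|/A)\le|u(x)|/8\qquad(x\in\overline D).
\end{equation}
In particular $L(\rho/A)\le L(\rho)/8$ for $\rho\le1/2$. A dyadic interval will mean an interval $[2^{j},2^{j+1}]$, $j\in\mathbb Z$.

\emph{Step 1. Reduction to good intervals.}
Call $\rho\in(0,1/2]$ \emph{regular} if there is $x\in D$ with
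\begin{equation}\label{regular}
|x|=\rho,\qquad u(x)=te_n,\quad t>0,\qquad d_\Omega(te_n)\ge t/4 .
\end{equation}
Let $T=\{t\in(0,2]:d_\Omega(te_n)<t/4\}$. For $t\in T$ we have $B(te_n,t/6)\subset E$, so by \eqref{norm} the set $T$ meets at most $C$ dyadic intervals. Suppose that $[L(\rho)/(2\tau(1)),2L(\rho)]$ misses $T$. The corresponding segment of the $y_n$-axis then lies in $\Omega$, and by \eqref{Lprop} its preimage runs from $\{|x|<\rho\}$ to $\{|x|>\rho\}$. So $\rho$ is regular. Since $L(\rho/A)\le L(\rho)/8$, it follows that the irregular radii are covered by at most $C$ dyadic intervals.

For $X\subset(0,1/2]$ put
\[
\nu(X)=\int_X\beta(\rho)\frac{d\rho}\rho+\int_{\{x\in D:\ |x|\in X,\ u(x)\in E\}}\frac{|\nabla u|^n}{|u|^n}\,dx .
\]
This measure has no atoms. Its mass is at most $C$, by \eqref{qc}, \eqref{norm} and a change of variables. Let $\delta\in(0,1)$ be a constant, to be chosen depending only on the data. We can divide $[s,r]$ into at most $C/\delta$ intervals $[\rho_1,\rho_2]$, for each of which either $\rho_2\le2\rho_1$, or
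\begin{equation}\label{good}
\text{all radii in $(\rho_1,\rho_2)$ are regular and }\nu([\rho_1,\rho_2])\le\delta .
\end{equation}
It suffices to prove $\lambda(\rho_1)\le C(\lambda(\rho_2)+I)$ for each of them. If $\rho_2\le2\rho_1$, this follows from the monotonicity of $L$.

Assume \eqref{good}. Let $M=\sup_{[\rho_1,\rho_2]}\lambda$ and choose $\rho_0\in[\rho_1,\rho_2]$ with $\lambda(\rho_0)\ge M/2$. If $A\rho_0\ge\rho_2/2$, then $M\le4A\lambda(\rho_2)$ by monotonicity. So we assume $A\rho_0<\rho_2/2$, and we put $J=[A\rho_0,\rho_2/2]$.

\emph{Step 2. A scalar function.}
Let
\[
h=\big(\min\{u_n,2d_\Omega(u)\}-L(\rho_0)\big)_+\ \text{ in }D,\qquad h=0\ \text{ outside }D .
\]
The function $h$ is continuous, has compact support in $D$, and belongs to $W^{1,2}(\R^n)$. We have $h(x)\le L(|x|)$ and $|\nabla h|\le2|\nabla u|$. Where $h>0$, we have $|x|>\rho_0$ and $d_\Omega(u)>L(s)/2$. Put
\[
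v(\rho,\theta)=\frac{h(\rho\theta)}\rho,\quad m(\rho)=\int v^2d\sigma,\quad
\mathcal E(\rho)=\int\rho^2v_\rho^2\,d\sigma+Q(v(\rho,\cdot)).
\]
Note that $|\nabla h|^2=(v+\rho v_\rho)^2+|\nabla_Sv|^2$, so $|\nabla h|$ differs from $\sqrt{v^2+|\nabla_Sv|^2}$ by at most $|\rho v_\rho|$. Lemma~\ref{sphere} therefore gives, for a.e. $\rho$,
\begin{equation}\label{gain}
\mathcal E(\rho)\ge cY(\rho)-C\lambda(\rho)^2\beta(\rho),\qquad
Y(\rho):=\int_{\{v>0\}}\big(|\nabla h(\rho\theta)|-\gamma(\rho)\big)^2d\sigma ,
\end{equation}
where $\gamma(\rho)\ge c\int v\,d\sigma$.

Let $\rho\in J$ and take $x,t$ as in \eqref{regular}. If $z\in\overline D$ and $|z-x|\le\rho/A$, then $|u(z)-te_n|\le t/8$, so $d_\Omega(u(z))\ge t/8$. In particular $B(x,\rho/A)\subset D$. By \eqref{Lprop} we have $L(\rho_0)\le t/8$, and hence $h\ge t/8\ge cL(\rho)$ on this ball. Therefore
\begin{equation}\label{lower}
\gamma(\rho)\ge c_1\lambda(\rho)\ \text{ a.e. on }J,\qquad m(A\rho_0)\ge c\lambda(A\rho_0)^2\ge cM^2 ,
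\end{equation}
where $c_1>0$ depends only on the data.

\emph{Step 3. An integral identity.}
Consider the radial function
\[
\varphi(\rho)=\big(\max\{\rho,A\rho_0\}^{-n}-\rho_2^{-n}\big)_+ .
\]
It satisfies $\varphi\le\rho^{-n}$ and $|\varphi'|\le n\rho^{-n-1}$, and $\varphi\ge\rho^{-n}/2$ on $J$. On the sphere of radius $\rho$,
\[
\int|\nabla h|^2d\sigma=nm+\rho m'+\mathcal E,\qquad\int hh_\rho\,d\sigma=\rho m+\tfrac12\rho^2m' .
\]
Hence $P:=\omega_{n-1}^{-1}\int\nabla h\cdot\nabla(h\varphi)\,dx$ is given by
\begin{align*}
P&=\int_0^\infty\Big((\varphi\rho^nm)'+\tfrac12\varphi'\rho^{n+1}m'+\varphi\rho^{n-1}\mathcal E\Big)d\rho\\
&=\frac n2\big(m(A\rho_0)-m(\rho_2)\big)+\int_{\rho_0}^{\rho_2}\varphi\rho^{n-1}\mathcal E\,d\rho .
\end{align*}
By \eqref{good}, \eqref{gain} and \eqref{lower},
\begin{equation}\label{Plow}
P\ge cM^2-C\lambda(\rho_2)^2-C\delta M^2+c\int_JY\,\frac{d\rho}\rho .
\end{equation}

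\emph{Step 4. The upper bound.}
The function $h\varphi$ is continuous, lies in $W^{1,2}$ and has compact support in $D$. By mollification it may be used as a test function, so
\[
\omega_{n-1}P=\int\nabla(h-u_n)\cdot\nabla(h\varphi)\,dx-\int h\varphi\,\Delta u_n\,dx .
\]
The last integral is at most $MI$ in modulus. Where $h>0$ and $u\notin E$, the function $h-u_n$ is constant. So the first integrand vanishes a.e. outside
\[
Z=\{x:h(x)>0,\ u(x)\in E,\ \rho_0<|x|<\rho_2\}.
\]
Writing $\lambda=\lambda(|x|)$, we get
\[
P\le C\int_Z\big(|\nabla u|^2+\lambda|\nabla u|\big)\frac{dx}{|x|^n}+CMI .
\]
Let $0<\varepsilon<\min\{1,c_1/4\}$. We split $Z$ into three parts.

Where $|\nabla u|>\varepsilon\lambda$, we use $|u(x)|\le\lambda|x|$ to obtain
\[
\frac{|\nabla u|^2+\lambda|\nabla u|}{|x|^n}\le2\varepsilon^{1-n}\lambda^2\frac{|\nabla u|^n}{(\lambda|x|)^n}\le2\varepsilon^{1-n}M^2\frac{|\nabla u|^n}{|u|^n}.
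\]
By \eqref{good}, this part contributes at most $C\varepsilon^{1-n}\delta M^2$.

Where $|\nabla u|\le\varepsilon\lambda$, we have $|\nabla u|^2+\lambda|\nabla u|\le2\varepsilon\lambda^2$. Those of these points with $|x|\notin J$ contribute at most $C\varepsilon M^2$. At those with $|x|\in J$, \eqref{lower} gives $\gamma(|x|)-|\nabla h|\ge c_1\lambda/2$, so they contribute at most $C\varepsilon\int_JY\,d\rho/\rho$. Altogether
\[
P\le C(\varepsilon+\varepsilon^{1-n}\delta)M^2+C\varepsilon\int_JY\,\frac{d\rho}\rho+CMI .
\]
The constants here and in \eqref{Plow} do not depend on $\varepsilon$ or $\delta$. Choosing first $\varepsilon$ and then $\delta$ small, we find $M^2\le C\lambda(\rho_2)^2+CMI$. Thus $\lambda(\rho_1)\le M\le C(\lambda(\rho_2)+I)$.
\end{proof}

It remains to bound $\lambda(r)$. For this we need H\"older continuity up to the boundary with the exact exponent $\alpha$. We begin with a covering lemma.

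\begin{lemma}\label{cover}
Let $X,X'\subset\R^n$ be measurable. Suppose that each point of $X$ lies in a ball $B=B(z,t)$ with $t\le\frac34|z|$ and $|B\cap X'|\ge\epsilon|B|$. Then $\mu(X)\le C(n,\epsilon)\mu(X')$. In particular, for a bounded Lipschitz domain, \eqref{inner} is equivalent to the same condition with $H\setminus\Omega$ in place of $\{d_H>2d_\Omega\}$.
\end{lemma}

\begin{proof}
On $X\cap\{2^j\le|y|<2^{j+1}\}$ the uncentered maximal function of the indicator of $X'\cap\{2^{j-3}\le|y|\le2^{j+4}\}$ is at least $\epsilon$. Apply the weak $(1,1)$ inequality, multiply by $2^{-jn}$, and sum over $j$.

For the last statement take $\eta=0$ and $H=\{y_n>0\}$. Clearly $H\setminus\Omega\subset\{d_H>2d_\Omega\}$. Conversely, if $|y|<1$ and $y_n>2d_\Omega(y)$, there is $z\notin\Omega$ with $B(z,y_n/4)\subset B(y,3y_n/4)\subset H$. Since $\Omega$ is Lipschitz, a fixed fraction of $B(z,y_n/4)$ lies outside $\Omega$. So the first part applies with $X'=B(0,2)\cap H\setminus\Omega$.
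\end{proof}

The next proof is a length--area argument. The use of a Lipschitz subdomain goes back to Rodin and Warschawski \cite{RW}.

\begin{lemma}\label{holder}
We have $|u(x)-u(z)|\le C|x-z|^\alpha$ for all $x,z\in\overline D$. In particular $\lambda(\rho)\le C\rho^{\alpha-1}$.
\end{lemma}

\begin{proof}
It suffices to treat the case where one of the points is on $\partial D$. Indeed, if $|x-z|\ge d_D(x)$, we can pass through the boundary point nearest to $x$. If $|x-z|<d=d_D(x)$, we can apply \eqref{schwarz} with $M=Cd^\alpha$. So we use the normalization \eqref{norm}, fix $x\in\overline D\setminus\{0\}$, and prove that
\[
\ell':=\log\frac1{|u(x)|}\ \ge\ \alpha\ell-C,\qquad\text{where }\ell:=\log\frac1{|x|} .
\]

Write $y=(y',y_n)$. Let $F=\{z\in H\setminus\Omega:|z|\le1\}$ and $F_0=\{z\in F:z_n\le|z'|/4\}$. For $z\in F$ we have $B(z,z_n/3)\subset E$. Define
\[
\phi(y')=\sup_{z\in F_0}(z_n-|y'-z'|)_+,\qquad W=\{y:0<y_n<2\phi(y')\},
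\]
with $\phi=0$ if $F_0$ is empty. The function $\phi$ is $1$-Lipschitz and $\phi(y')\le|y'|/4$. Each point of $W$ lies in a ball $B(z,2z_n)$ with $z\in F_0$. Hence $\mu(W)\le C\mu(E)\le C$ by Lemma~\ref{cover}. The mapping
\[
\Psi(y)=\big(y',\max\{y_n,\phi(y')+y_n/2\}\big)
\]
is bi-Lipschitz, with an absolute constant, from $H$ onto $\{y_n>\phi(y')\}$. Its image misses $F_0$. It is the identity outside $W$, it maps $W$ into $W$, and $|y|\le|\Psi(y)|\le\frac54|y|$.

For $j\ge1$ let $A_j=\{y\in H:2^{-j-1}\le|y|\le2^{-j}\}$. Call $j$ \emph{good} if $\Psi(A_j)\subset\Omega$. If $j$ is not good, then $\Psi(A_j)$ contains a point $z\in F\setminus F_0$, and $\mu(B(z,z_n/3))\ge c$. By \eqref{norm}, all but at most $C$ indices are good.

Put $f(y)=\log|u^{-1}(y)|$. Let $f_j$ be the value of $f$ at some point of $\overline\Omega$ of modulus $2^{-j}$. By Proposition~\ref{qs}, $|f_1|\le C$, and $|f(y)-f_j|\le C$ whenever $2^{-j-1}\le|y|\le2^{-j+1}$. Let $2^{-N-1}<|u(x)|\le2^{-N}$. If $N\le1$, then $\ell\le C$ and there is nothing to prove. Otherwise $f_1-f_N\ge\ell-C$.

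Let $X$ be the union of the sets $A_j$ with $j$ good and $1\le j<N$. These indices form at most $C$ blocks of consecutive integers. Integrating $f\circ\Psi$ radially across each block, we obtain for a.e. $\theta$ in the upper hemisphere
\[
\ell-C\le\int_{\{\rho:\rho\theta\in X\}}|\nabla(f\circ\Psi)(\rho\theta)|\,d\rho .
\]
Put $\omega=\omega_{n-1}/2$. Integration in $\theta$ and H\"older's inequality give
\begin{align*}
\omega(\ell-C)&\le\int_X|\nabla(f\circ\Psi)|\frac{dy}{|y|^{n-1}}
\le\int_{\Psi(X)}|\nabla f|\,\frac{1+C\chi_W}{|y|^{n-1}}\,dy\\
&\le\Big(\int_{\Psi(X)}|\nabla f|^ndy\Big)^{1/n}\big(\omega\ell'+C\big)^{1-1/n}.
\end{align*}
In the last step we used $\Psi(X)\subset H\cap\{|u(x)|\le|y|\le1\}$ and $\mu(W)\le C$.

By \eqref{qc}, $|\nabla u^{-1}|^n\le K|J_{u^{-1}}|$. By Proposition~\ref{qs}, $|u^{-1}|\ge c|x|$ on $\Psi(X)$. So \eqref{norm} yields
\[
\int_{\Psi(X)}|\nabla f|^ndy\le K\mu\big(\{z\in D:|z|\ge c|x|\}\big)\le K(\omega\ell+C).
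\]
Thus, for a constant $C_0$, either $\ell\le3C_0$ or
\[
(\ell-3C_0)^{n-1}\le\frac{(\ell-C_0)^n}{\ell+C_0}\le K(\ell'+C_0)^{n-1}.
\]
In both cases $\ell'\ge\alpha\ell-C$.
\end{proof}

\section{A priori estimates of the gradient}

Green's representation formula gives the standard interior estimate (compare \cite[Lemma~2.4]{K})
\begin{equation}\label{interior}
|\nabla u(x)|\le\frac Cr\sup_{B(x,r)}|u-u(x)|+C\int_{B(x,r)}\frac{|\Delta u(z)|}{|x-z|^{n-1}}\,dz,\qquad 0<r<d_D(x).
\end{equation}
In our setting it holds for a.e. $x$ and all such $r$. For rational $r$ this follows by mollification, since the integral is a convolution with an integrable kernel. For other $r$ one uses a rational radius in $[r/2,r]$.

\begin{proof}[Proof of Theorem~A]
Let $x$ be a point at which \eqref{interior} holds, and let $d=d_D(x)$. Fix $c_0<1$ with $\tau(c_0)<1/2$. By Proposition~\ref{qs}, $|u-u(x)|<\frac12d_\Omega(u(x))$ on $B(x,c_0d)$. In particular $B(x,c_0d)\subset D_x$. If $r\le2d$, then \eqref{pot} follows from Lemma~\ref{holder} and from \eqref{interior} with radius $c_0r/2$.

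Let $r>2d$. Normalize as in \eqref{norm} at the boundary point nearest to $x$. Then $|x|=d$ and $d_\Omega(u(x))\le L(d)$. By \eqref{interior} with radius $c_0d$,
\[
|\nabla u(x)|\le C\lambda(d)+C\int_{B(x,c_0d)}\frac{|\Delta u(z)|}{|x-z|^{n-1}}\,dz .
\]
Lemma~\ref{main} on the interval $[d,r/2]$ and Lemma~\ref{holder} give $\lambda(d)\le C(r^{\alpha-1}+I)$. Every point $z$ in the domain of the integral $I$ belongs to $D_x$ and satisfies $|x-z|\le2|z|<r$. This proves \eqref{pot}.
\end{proof}

The nonlinear term is now handled by interpolation, that is, by a choice of $r$ in the manner of Hedberg \cite{H}. The identity $\alpha=(q_K-2)/(q_K-1)$ is the scaling relation known from scalar equations with superquadratic growth \cite{CLP}.

\begin{proof}[Proof of Theorem~B, parts (1) and (2)]
Any two points of $D$ are joined in $D$ by a curve of length comparable to their distance. So it is enough to bound $\|\nabla u\|_\infty$.

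\emph{Part (2).} Let $u$ be locally Lipschitz with
\begin{equation}\label{crit}
|\Delta u|\le(\varepsilon|\nabla u|)^{q_K}+b+g,
\end{equation}
where $\varepsilon>0$ will be fixed below. Put $\Lambda=1+b^{1/q_K}+G$.

Suppose that \eqref{pot} holds at $x$, that $0<R\le1$, and that $|\nabla u|\le T$ a.e. in $B(x,R)\cap D_x$. With $t=\varepsilon T+\Lambda$ we have $|\Delta u|\le t^{q_K}+g$ on that set. Take $r=\min\{R,t^{-1/(1-\alpha)}\}$. Then $r^{\alpha-1}\le R^{\alpha-1}+t$, and $rt^{q_K}\le t$ because $q_K-1=1/(1-\alpha)$. Hence \eqref{pot} gives
\begin{equation}\label{self}
|\nabla u(x)|\le C_1(R^{\alpha-1}+\Lambda+\varepsilon T),
\end{equation}
where $C_1$ does not depend on $\varepsilon$. Fix $\varepsilon$ by $C_1\varepsilon=2^{-1-1/\alpha}<1/4$, and put $a_0=\varepsilon^{q_K}$.

We first derive a rough bound. For $\delta>0$ the number $S=\esssup_D(d_D-\delta)_+|\nabla u|$ is finite. If $d_D(x)>\delta$, we may use \eqref{self} with $R=(d_D(x)-\delta)/2$ and $T=S/R$. Multiplying by $2R$ we find $S\le C\Lambda+S/2$. Letting $\delta\to0$ we obtain $|\nabla u|\le C\Lambda/d_D$ a.e.

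Now put $N(s)=\esssup\{|\nabla u(x)|:d_\Omega(u(x))>s\}$. By Lemma~\ref{holder}, $d_\Omega(u)\le Cd_D^\alpha$, so the rough bound gives $N(s)\le C\Lambda s^{-1/\alpha}$. From \eqref{self} with $R=1$,
\[
N(s)\le2C_1\Lambda+2^{-1-1/\alpha}N(s/2).
\]
After $k$ iterations we get $N(s)\le4C_1\Lambda+2^{-k}C\Lambda s^{-1/\alpha}$. Letting $k\to\infty$ and then $s\to0$, we conclude that $\|\nabla u\|_\infty\le4C_1\Lambda$.

\emph{Part (1).} For $q<q_K$, Young's inequality gives
\[
at^q\le(\varepsilon t)^{q_K}+Ca^{q_K/(q_K-q)},\qquad t\ge0,
\]
with $C$ depending also on $q$. So \eqref{crit} holds with $b+Ca^{q_K/(q_K-q)}$ in place of $b$. Thus \eqref{apriori} follows from part (2), once we show that $u$ is locally Lipschitz.

Put $f=(|\Delta u|-g)_+$, so that $f\in L^1_{\rm loc}(D)$ and $f\le a|\nabla u|^q+b$. Let $D'\Subset D''\Subset D$, and let $\mathcal M$ be the maximal function of $f\chi_{D''}$. By \eqref{interior} and Lemma~\ref{holder},
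\[
|\nabla u|\le C(r^{\alpha-1}+r\mathcal M+G)\quad\text{a.e. in }D',\qquad 0<r\le r_0:=\dist(D',\partial D'').
\]
The choice $r=r_0(1+\mathcal M)^{-1/(2-\alpha)}$ gives $|\nabla u|\le C'(1+\mathcal M)^{1/q_K}$. Hence $f\le C'(1+\mathcal M)^{q/q_K}$ in $D'$, where $C'$ may depend on $r_0,a,b,q,G$. If $f\in L^p_{\rm loc}$ for some $p\ge1$, then $\mathcal M$ is in weak $L^p$. It follows that $f\in L^{\tilde p}_{\rm loc}$ for every $\tilde p<pq_K/q$. After finitely many steps we reach an exponent larger than $n$. Then \eqref{interior} shows that $\nabla u$ is locally bounded.
\end{proof}

\section{Sharpness -- the proof of Theorem C and examples}

\subsection{Necessity of the volume conditions}

\begin{proof}[Proof of Theorem~C]
Sufficiency is part of Theorem~B. Suppose that $u$ is Lipschitz. In this proof constants may depend on $u$, but not on the boundary point considered. Proposition~\ref{qs} applies, since Lipschitz domains are uniform.

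Let $\xi\in\partial D$ and $\eta=u(\xi)$. Take balls $B\subset D$ and $B'=B(y_0,R)\subset\R^n\setminus\Omega$, both of a fixed radius $R$, with $\xi\in\partial B$ and $\eta\in\partial B'$. Put
\[
V=e^{-NR^2}-e^{-N|u-y_0|^2}\ge0 .
\]
By \eqref{qc}, $|(\nabla u)^T(u-y_0)|\ge RK^{-2/n}|\nabla u|$. Hence
\[
e^{N|u-y_0|^2}\Delta V\le\big(-4N^2R^2K^{-4/n}+2Nn+2Na|u-y_0|\big)|\nabla u|^2 .
\]
Fix $N$ so large that $V$ is superharmonic. The function $V$ is Lipschitz on $\overline D$, vanishes at $\xi$, and is comparable to $\dist(u,B')$. In particular $V\ge c\,d_\Omega(u)$.

So $V\ge c$ on the ball of radius $R/2$ concentric with $B$. Comparison with a radial harmonic function gives $V(x)\ge c|x-\xi|$ on the radius of $B$ which ends at $\xi$. Therefore
\begin{equation}\label{colip}
|u(x)-u(\xi)|\ge c|x-\xi|
\end{equation}
on that radius. By Proposition~\ref{qs}, \eqref{colip} holds for all $x\in\overline D$. Since $\xi$ is arbitrary, $d_\Omega(u)\ge c\,d_D$, and hence $V\ge c\,d_D$.

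In $B$ the function $V$ dominates the Poisson integral of its boundary values, and $V(x)\le C|x-\xi|$. Let $x\to\xi$ radially. Fatou's lemma gives
\begin{equation}\label{fatou}
\int_{\partial B}\frac{V(\zeta)}{|\zeta-\xi|^n}\,d\mathcal H^{n-1}(\zeta)\le C .
\end{equation}

Choose coordinates in which $\xi=0$ and $D=\{x_n>f(x')\}$ in a neighborhood of $0$ of fixed size, with $f$ uniformly Lipschitz. The ball $B$ misses a fixed truncated cone about $-e_n$, so the last component of its inner unit normal at $0$ is at least $c$. Hence, for $|x'|<r_0$ with $r_0$ fixed, $\partial B$ is near $0$ the graph of a uniformly smooth function $f_B\ge f$. Write $f_B=\ell+O(|x'|^2)$ with $\ell$ linear. At the point $(x',f_B(x'))$ we have $d_D\ge c(f_B-f)$. So \eqref{fatou} gives
\begin{equation}\label{gap}
\int_{|x'|<r_0}\frac{f_B-f}{|x'|^n}\,dx'\le C,\qquad\text{and hence}\qquad\int_{|x'|<r_0}\frac{(\ell-f)_+}{|x'|^n}\,dx'\le C .
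\end{equation}
Thus $\mu(D\setminus H)\le C$ for $H=\{x_n>\ell(x')\}$, which implies \eqref{outer}.

Since $V(x',f)\le V(x',f_B)+C(f_B-f)$, the estimates \eqref{fatou} and \eqref{gap} show that \eqref{fatou} also holds with $\partial D$ in place of $\partial B$. The mapping $u:\partial D\to\partial\Omega$ is Lipschitz and onto, and it satisfies \eqref{colip}. Therefore
\[
\int_{\partial\Omega}\frac{\dist(y,B')}{|y-\eta|^n}\,d\mathcal H^{n-1}(y)\le C .
\]
Take graph coordinates at $\eta=0$, with $\Omega=\{y_n>\tilde f(y')\}$ near $0$. As above, $\partial B'$ is locally the graph of $f_{B'}=\tilde\ell+O(|y'|^2)\le\tilde f$. On $\partial\Omega$ near $0$ we have $\dist(y,B')\ge c(\tilde f-f_{B'})$. Hence $\int_{|y'|<r_0}(\tilde f-\tilde\ell)_+|y'|^{-n}dy'\le C$. This gives $\mu(B(0,1)\cap H\setminus\Omega)\le C$ for $H=\{y_n>\tilde\ell(y')\}$, and \eqref{inner} follows from Lemma~\ref{cover}.
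\end{proof}

\subsection{Sharpness of the differential inequality}

\begin{proof}[Proof of Theorem~B, part (3)]
Fix $\xi\in S^{n-1}$ and a M\"obius transformation $T$ of $B^n$ onto $\{x_n>0\}$ with $T(\xi)=0$. For $0\le s<1$ and $t>0$ let
\[
u=T^{-1}\circ R\circ T,\qquad R(x)=t\left(\frac{s^2+|x|^2}{1+|x|^2}\right)^{(\alpha-1)/2}x .
\]
The ratio of the radial to the tangential stretching of $R$ is
\[
e(x)=1-(1-\alpha)\left(\frac{|x|^2}{s^2+|x|^2}-\frac{|x|^2}{1+|x|^2}\right)\in[\alpha,1].
\]
Hence $|\nabla R|^n/J_R=1/e(x)\le K$ and $J_R/l(\nabla R)^n=e(x)^{1-n}\le K$. So $u$ is a $K$-quasiconformal $C^\infty$ diffeomorphism of $B^n$. After conjugation by the inversion, $R$ is smooth and nondegenerate at infinity, uniformly in $s$. Thus $u$ is smooth on $\overline{B^n}\setminus\{\xi\}$.

Take $s=0$. As $x\to\xi$, the chain rule gives
\[
|\nabla u|=(c+o(1))\,t|x-\xi|^{\alpha-1},\qquad|\Delta u|\le(C+o(1))\,t|x-\xi|^{\alpha-2},
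\]
with $c,C>0$ independent of $t$. So $u$ is not Lipschitz, and
\[
\limsup_{x\to\xi}|\Delta u|/|\nabla u|^{q_K}\le Ct^{1-q_K}.
\]
For large $t$ this is less than $a$. Then \eqref{pdi} holds for every $q\ge q_K$, with $g=0$ and a suitable $b$.

Now take $t=1$ and let $s\to0^+$. The point $u(0)$ stays in a compact subset of $B^n$. Uniformly in $s$, $|\nabla u|$ is comparable to $(s+|x-\xi|)^{\alpha-1}$, and $|\Delta u|\le C(s+|x-\xi|)^{\alpha-2}$. So $M=\Lip(u)$ is comparable to $s^{\alpha-1}$, which tends to infinity. The inequality \eqref{pdi} holds with any one of its three terms alone: with $a=CM^{q_K-q}$, with $b=CM^{q_K}$, or with $g=|\Delta u|$ and $G\le CM$. Hence none of the powers in \eqref{apriori} can be lowered.
\end{proof}

\begin{remark}
It is known that $g\in L^n$ is not sufficient \cite{KS,K23}. In fact $L^{n,1}$ cannot be replaced by any $L^{n,p}$ with $p>1$. In the construction above take
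\[
R(x)=\big(1+\tfrac{1-\alpha}2\log(1+\log(1+|x|^{-2}))\big)x .
\]
Again $e(x)\in[\alpha,1]$ and $\nabla u$ is unbounded. Now $|\Delta u|\le C\rho^{-1}/\log(4/\rho)$ with $\rho=|x-\xi|$, and this function lies in $L^{n,p}(B^n)$ for every $p>1$.
\end{remark}

\subsection{Harmonic mappings onto $C^1$ domains}

Among conditions on the modulus of continuity of the normal, the Dini condition is the exact one in every dimension.

\begin{proposition}
Let $\kappa>0$ be continuous and nondecreasing on $(0,\infty)$, with $\kappa(0+)=0$, $\kappa(t)/\sqrt t$ nonincreasing, and $\int_0^1\kappa(t)\,dt/t=\infty$. Then there is a harmonic quasiconformal mapping, which is not Lipschitz, of a ball onto a bounded $C^1$ domain whose normal has modulus of continuity $O(\kappa)$.
\end{proposition}

\begin{proof}
Multiplying $\kappa$ by a constant, we may assume that $\kappa(1)$ is small. Put $\Lambda(t)=\exp\int_t^1\kappa(s)\,ds/s$ and
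\[
V(x)=(\mathrm{Id}-ne_n\otimes e_n)^{-1}\left(\frac{x+e_n}{|x+e_n|^n}-e_n\right).
\]
On $\{x_n\ge0\}$ the mapping $V$ is bounded and harmonic, $\nabla V(0)=\mathrm{Id}$, and $|\nabla^jV|\le C(1+|x|)^{1-n-j}$ for $j=1,2$. On $B=B(e_n/2,1/2)$ define
\[
u(x)=x+\int_0^1tV(x/t)\,|\Lambda'(t)|\,dt .
\]
This mapping is harmonic in $B$ and continuous on $\overline B$.

Let $\rho=|x|$. We have $|\Lambda'|=\Lambda\kappa/t$ and $\Lambda(\rho)=1+\int_\rho^1|\Lambda'|$. The ratio $\Lambda(t)\kappa(t)/(\Lambda(\rho)\kappa(\rho))$ is at most $\sqrt{t/\rho}$ for $t\ge\rho$, and at most $\rho/t$ for $t\le\rho$. Differentiating under the integral and splitting it at $t=\rho$, we get
\[
|\nabla u-\Lambda(\rho)\mathrm{Id}|+\rho|\nabla^2u|\le C(n)\Lambda(\rho)\kappa(\rho).
\]
So the matrix $N=\nabla u/\Lambda(|x|)$ satisfies $|N-\mathrm{Id}|+\rho|\nabla N|\le C(n)\kappa(\rho)$. It is therefore uniformly close to the identity, and it has modulus of continuity $O(\kappa)$ on $\overline B$.

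Integration along segments shows that $|u(x)-u(z)|\ge|x-z|/2$, and that $u(x)-u(z)$ makes a small angle with $x-z$. Hence $u$ is injective on $\overline B$ and quasiconformal in $B$, and $u(\partial B)$ is locally a Lipschitz graph. Its normal at $u(x)$, $x\ne0$, is parallel to $N(x)^{-T}(2x-e_n)$, and so has modulus of continuity $O(\kappa)$. Finally, $\nabla u$ is unbounded because $\Lambda(0+)=\infty$.
\end{proof}

\subsection{Two open problems}
Outside the class of domains in Theorem~C, we have proved only the sufficiency of the volume conditions. We do not know whether Theorem~A remains true when the half-space in \eqref{inner} is allowed to change from scale to scale. We also do not know whether, for a nondecreasing growth function $\Phi$, the condition $\Phi(t)=o(t^{q_K})$ can be relaxed to $\liminf_{t\to\infty}\Phi(t)t^{-q_K}=0$. By Theorem~B(3), the latter condition is necessary.

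\end{document}
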